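\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}

\begin{document}

\title[Sums of Kloosterman sums in mean square]{Sums of Kloosterman sums in the
prime geodesic theorem: a sharp mean square estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $X^{\epsilon}$, the mean square over $X$ of the sum of
Kloosterman sums attached to the spectral exponential sum
$\sum_{t_j\le T}X^{it_j}$, in the range $X^{3/8+\delta}\le T\le X^{1/2}$. We also
show that the conjecture of Petridis and Risager holds for almost all $X$ and all
$T\ge X^{3/8}$. It was previously known in mean square for $T\ge X^{4/9}$. The
results are unconditional.
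\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the sum
\begin{equation}\label{K def}
\K(N,X,T)=\frac1N\sum_n h(n)\sum_{q=1}^{\infty}\frac{S(n,n;q)}{q}\,
\varphi\left(\frac{4\pi n}{q}\right),
\end{equation}
where $S(m,n;q)$ is the Kloosterman sum,
\[
\varphi(x)=\frac{\sinh^2\beta}{2\pi}x^2\exp(ix\cosh\beta),\qquad
\beta=\frac12\log X+\frac{i}{2T},
\]
and the smooth weight $h$ vanishes outside $[N,2N]$, has integral $N$, and satisfies
$h^{(j)}\ll_j N^{-j}$. Our main result is the following.

\begin{thm}\label{thm1}
For $A,T\gg1$, $N\ge1$ and any $\epsilon>0$ we have
\begin{equation}\label{upper}
\frac1A\int_A^{2A}|\K(N,X,T)|^2dX\ll\left(T^4+A^{3/4}T^2\right)(AN)^{\epsilon}.
\end{equation}
Moreover, fix $\delta>0$ and suppose that $A^{3/8+\delta}\le T\le A^{1/2}$ and
$N\le A^{1/\delta}$. If $A$ and $N$ are sufficiently large, then
\begin{equation}\label{lower}
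\frac1A\int_A^{2A}|\K(N,X,T)|^2dX\gg T^4A^{-\epsilon}.
\end{equation}
\end{thm}

\begin{rem*}
Balkanova and Frolenkov \cite[Theorem 1.1]{BF} proved for every $X\gg1$ that
\begin{multline}\label{BF bound}
\K(N,X,T)\ll\max\left(X^{1/4+\theta/2}T^{3/2},X^{\theta/2}T^2\right)\log^2(XT)\\
+\frac{X^{1/4+\theta}T^{3/2}}{N^{1/2}}\left(1+\frac{T}{X^{1/2}}\right).
\end{multline}
Here $\theta$ is any subconvexity exponent for quadratic Dirichlet $L$-functions,
and $\theta=1/6+\epsilon$ is available from \cite{CI}. On average over $X$,
Theorem \ref{thm1} replaces the right-hand side by
$(T^2+X^{3/8}T)(NX)^{\epsilon}$. For $X^{1/4}<T<X^{1/2}$ this goes beyond what
\eqref{BF bound} gives under the Lindel\"of hypothesis.
\end{rem*}

\begin{rem*}
In the range of \eqref{lower} we in fact obtain an asymptotic formula with a power
saving for the smoothed mean square. See Lemmas \ref{lem:parseval} and
\ref{lem:diag}.
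\end{rem*}

The interest of \eqref{K def} comes from the spectral exponential sum
\[
S(T,X)=\sum_{0<t_j\le T}X^{it_j},
\]
in which $1/4+t_j^2$ runs through the cuspidal Laplace eigenvalues of
$\Gamma=PSL_2(\Z)$. Let $\Psi_\Gamma(X)$ be the Chebyshev function counting the
hyperbolic classes of $\Gamma$ of norm at most $X$. By \cite[Lemma 1]{IwPG},
\begin{equation}\label{explicit}
\Psi_\Gamma(X)=X+2\Re\sum_{0<t_j\le T}\frac{X^{1/2+it_j}}{1/2+it_j}
+O\left(\frac XT\log^2X\right)
\end{equation}
when $1\le T\le X^{1/2}\log^{-2}X$. Petridis and Risager \cite[Conjecture 2.2]{PR}
predict that
\begin{equation}\label{PR}
S(T,X)\ll T(TX)^{\epsilon},
\end{equation}
which would give the exponent $1/2+\epsilon$ for the error term in the prime
geodesic theorem. For $N=T^2$, the estimate $\K\ll T^2(TX)^\epsilon$ is a smoothed
form of \eqref{PR}.

For individual $X$, the exponents $35/48$, $7/10$, $71/102$ and $25/36$ were
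obtained by Iwaniec \cite{IwPG}, Luo and Sarnak \cite{LS}, Cai \cite{Cai}, and
Soundararajan and Young \cite{SY}. The estimate \eqref{BF bound} leads to the last
of these. Recently Acosta Reche \cite{AR} went below $25/36$, and Kaneko \cite{Ka}
reached $9/13$. Both observe that the zero-free half-plane announced in \cite{OAI}
gives $29/42$. None of these methods yields \eqref{PR} at $T=X^{\alpha}$ for any
fixed $0<\alpha<1/2$.

More is known on average over $X$. Building on work of Cherubini and Guerreiro
\cite{CG}, Balog, Bir\'o, Harcos and Maga \cite[Theorem 3 and Remark 2]{BBHM}
obtained, for $T\le A^{1/2}$,
\begin{equation}\label{BBHM bound}
\frac1A\int_A^{2A}|S(T,X)|^2dX\ll
A^\epsilon\min\left(T^3,\ A^{1/4}T^{3/2},\ T^2+A^{1/2+\theta}T^{1/2}\right).
\end{equation}
The third entry rests on \cite{BF2}. It confirms \eqref{PR} in mean square for
$T\ge A^{1/3+2\theta/3}$, hence unconditionally for $T\ge A^{4/9}$. From
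Theorem \ref{thm1} we deduce the following.

\begin{thm}\label{thm2}
For $A\gg1$ and $T\ge1$ we have
\begin{equation}\label{S bound}
\frac1A\int_A^{2A}\max_{T'\le T}|S(T',X)|^2dX\ll\left(T^2+A^{3/4}\right)(AT)^\epsilon.
\end{equation}
In particular, for every $\epsilon>0$ and all $X$ outside a set of finite
logarithmic measure, $S(T,X)\ll T^{1+\epsilon}$ holds simultaneously for all
$T\ge X^{3/8}$.
\end{thm}

This improves \eqref{BBHM bound} throughout $A^{1/3}<T<A^{4/9}$. To reach the
threshold $3/8$ by means of \eqref{BBHM bound} one would need $\theta=1/16$. There
is a corresponding statement for closed geodesics.

\begin{thm}\label{thm3}
For $A\gg1$ and $0<\eta\le1$ we have
\[
\frac1A\int_A^{2A}|\Psi_\Gamma(X+\eta X)-\Psi_\Gamma(X)-\eta X|^2dX
\ll\left(A+\eta^2A^{7/4}\right)A^\epsilon.
\]
\end{thm}

Thus the error term $X^{1/2+\epsilon}$ holds in mean square for intervals of length
up to $X^{5/8}$, compared with $X^{5/9}$ in \cite[Remark 1]{BBHM}.

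We do not obtain \eqref{PR} for every $X$, nor on average for $T<X^{3/8}$. In
particular, we do not lower the pointwise exponent in the prime geodesic theorem,
or the mean square exponent $7/12$ of \cite{BBHM} for long intervals.

Let us describe the proof. Following Kuznetsov, the papers \cite{BF,By,SY} pass to
quadratic characters of discriminant $m^2-4$. Our main new estimate
(Lemma \ref{lem:squarefree}) is, for smooth $w$,
\begin{equation}\label{key}
\sum_{|m|\le M}\Big|\sum_q\mu^2(q)\left(\frac{m^2-4}{q}\right)
w\left(\frac qQ\right)\Big|^2\ll\left(MQ+M^{1/2}Q^2\right)(MQ)^\epsilon.
\end{equation}
Weil's bound gives $MQ+Q^3$ here, and Heath-Brown's fourth moment \cite{HB} gives
$M^{3/2}Q$. The estimate \eqref{key} is stronger than both for $M^{1/2}<Q<M$. To
prove it we open the square and are led to the sums $S(l^2,1;q_1q_2)$, which we
treat by the spectral theory of $\Gamma_0(q_1)$. This requires a large sieve
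inequality for Fourier coefficients at squares, averaged over the level
(Lemma \ref{lem:sieve}).

Two known ideas enter that inequality. Poisson summation followed by the quadratic
large sieve was used for symmetric squares of level one by Khan and Young \cite{KY}
and Young \cite{Y}; for the level aspect see Iwaniec and Michel \cite{IM}. The
exchange of the level with the complementary divisor of the modulus is due to
Deshouillers and Iwaniec \cite[Theorem 6]{DI}. Thanks to it, exceptional eigenvalues
cause no loss in \eqref{key}. We use neither subconvexity nor \cite{OAI}.

\section{Notation and preliminary results}

The condition $A,T\gg1$ means that $A$ and $T$ exceed a suitable absolute constant.
The small number $\epsilon>0$ and the large constant $B$ may change from line to
line. We write $c\sim C$ for $C\le c<2C$, and
\[
e(x)=e^{2\pi ix},\quad \hat f(\xi)=\int_{-\infty}^\infty f(y)e(-\xi y)dy,\quad
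\tilde f(s)=\int_0^\infty f(y)y^{s-1}dy.
\]
A \emph{bump} is a fixed real smooth function with compact support in $(0,\infty)$.
Implied constants may depend on $\epsilon$ and on the bumps involved. For a bump $w$
and real $\tau$ we put $w_\tau(y)=w(y)y^{i\tau}$.

For $\Delta\equiv0,1\Mod4$ let
\[
\rho_q(\Delta)=\#\{x\Mod{2q}:x^2\equiv\Delta\Mod{4q}\},\quad
\nu_q(\Delta)=\sum_{r\mid q}\mu(q/r)\rho_r(\Delta).
\]
If $\Delta=m^2-4k$, then $\rho_q(\Delta)$ is the number of roots of $y^2+my+k$
modulo $q$. Both functions are multiplicative in $q$. Counting roots modulo prime
powers gives
\begin{equation}\label{nu local}
\nu_p(\Delta)=\left(\frac\Delta p\right),\qquad
\nu_{p^j}(\Delta)=0\quad(j\ge2,\ p\nmid\Delta),
\end{equation}
\begin{equation}\label{nu bound}
\nu_q(\Delta)\ll q^\epsilon(q,\Delta)^{1/2}.
\end{equation}
Applying \eqref{nu bound} to the powerful part of $q$, we see that, uniformly in
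$\Delta$,
\begin{equation}\label{nu average}
\sum_{q\le Q}\frac{|\nu_q(\Delta)|}{q}\ll Q^\epsilon.
\end{equation}
Note also that $\nu_q(\Delta)$ depends only on $\Delta$ modulo $4q$, and that
$\nu_q(u^2\Delta)=\nu_q(\Delta)$ if $(u,2q)=1$.

For the case $l=1$ of the next identity, compare \cite[Lemma 2.3]{SY}.

\begin{lem}
For all integers $l,m$ and $q\ge1$,
\begin{equation}\label{fourier}
\sum_{x\Mod q}S(x^2,l^2;q)e(mx/q)=q\,\nu_q(m^2-4l^2).
\end{equation}
Hence, if $f$ is continuous with compact support and $\hat f(\xi)\ll\xi^{-2}$, then
\begin{equation}\label{poisson}
\sum_{n\in\Z}f(n)S(n^2,l^2;q)=\sum_{m\in\Z}\hat f(m/q)\,\nu_q(m^2-4l^2).
\end{equation}
\end{lem}

\begin{proof}
Open the Kloosterman sum and substitute $x=\bar ay$. The left-hand side of
\eqref{fourier} becomes
\[
\sum_{y\Mod q}\ \sum_{\substack{a\Mod q\\(a,q)=1}}
e\left(\frac{\bar a(y^2+my+l^2)}{q}\right)
=\sum_{r\mid q}r\mu(q/r)\cdot\frac qr\,\rho_r(m^2-4l^2).
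\]
Poisson summation modulo $q$ then gives \eqref{poisson}.
\end{proof}

We need two results of Heath-Brown \cite[Corollary 3 and Theorem 2]{HB}. Let $\chi$
run over the real primitive characters of conductor at most $D$. For
$|\alpha_n|\le1$ and fixed $1/2\le\sigma<1$,
\begin{equation}\label{HB1}
\sum_\chi\Big|\sum_{n\le P}\alpha_n\chi(n)\Big|^2\ll(DP)^\epsilon(D+P)P,
\end{equation}
\begin{equation}\label{HB2}
\sum_\chi|L(\sigma+it,\chi)|^4\ll\left(D(1+|t|)\right)^{1+\epsilon}.
\end{equation}

Next we recall the Kuznetsov formula for $\Gamma_0(r)$, see
\cite[Theorem 16.5]{IK}. The symbol $\int_{(r)}\ldots df$ stands for the sum over
orthonormal bases of Maass cusp forms and of holomorphic cusp forms of all even
weights, together with the integral over the Eisenstein series. For $f$ holomorphic
of weight $k$ put
\[
\langle f\rangle=k,\qquad\vartheta_f=0,\qquad\mathcal J_f(x)=i^kJ_{k-1}(x).
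\]
For the remaining $f$, with eigenvalue $1/4+t^2$, put
\[
\langle f\rangle=1+|t|,\qquad\vartheta_f=|\Im t|,\qquad
\mathcal J_f(x)=\frac{\pi i\,(J_{2it}(x)-J_{-2it}(x))}{2\sinh\pi t}.
\]
We call $f$ exceptional if $\vartheta_f>0$. Selberg's theorem gives
$\vartheta_f\le1/4$. Let $\phi$ be smooth on $[0,\infty)$, with
$\phi(0)=\phi'(0)=0$ and $\phi^{(j)}(x)\ll(1+x)^{-3}$ for $j\le3$, and set
$\check\phi(f)=\int_0^\infty\mathcal J_f(x)\phi(x)dx/x$. With $a_f(n)$ the suitably
normalised Fourier coefficients at infinity, we have for $m,n\ge1$
\begin{equation}\label{kuz}
\sum_{c\equiv0\Mod r}\frac{S(m,n;c)}{c}\phi\left(\frac{4\pi\sqrt{mn}}c\right)
=\int_{(r)}\check\phi(f)\overline{a_f(m)}a_f(n)\,df.
\end{equation}
In this normalisation, Petersson's formula states that the sum of
$\overline{a_f(m)}a_f(n)$ over the forms of weight $k$ equals
\begin{equation}\label{pet}
\frac{k-1}{\pi}\bigg(\delta_{m=n}+2\pi i^{-k}\sum_{c\equiv0\Mod r}
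\frac{S(m,n;c)}cJ_{k-1}\left(\frac{4\pi\sqrt{mn}}c\right)\bigg).
\end{equation}

\begin{lem}\label{lem:bessel}
\textup{(i)} Suppose that $\phi$ is supported on $x\asymp1/Y$, where $1/Y=O(1)$, and
that $x^j\phi^{(j)}(x)\ll Z^j$ for $j\le8$, with $Z\ge1$. Then
\[
\check\phi(f)\ll Z^8\langle f\rangle^{-8}Y^{2\vartheta_f}\log(2+Y).
\]
\textup{(ii)} There is an absolute $x_0>0$ such that
$\mathcal J_f(x)\gg x^{-2\vartheta_f}$ for $0<x\le x_0$ and all exceptional $f$.

\noindent\textup{(iii)} For $\phi(x)=-x^{-3}J_5(x)$ we have
$\check\phi(f)\ll\langle f\rangle^{-8}$. If $f$ is not holomorphic, then
$\check\phi(f)$ is positive and $\gg\langle f\rangle^{-8}$.
\end{lem}

\begin{proof}
For bounded $x$, the power series of $J_\nu$ gives
$\mathcal J_f(x)\ll x^{-2\vartheta_f}(1+|\log x|)$. The operator
$(x\,d/dx)^2+x^2$ is symmetric with respect to $dx/x$, and $\mathcal J_f$ is an
eigenfunction with eigenvalue $-4t^2$ or $(k-1)^2$. For large $\langle f\rangle$ we
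transfer this operator to $\phi$ four times. This proves (i).

For $|\nu|\le1/2$ and small $x$, the power series gives
$-\partial_\nu J_\nu(x)\gg x^\nu\log(1/x)$. Therefore
\[
J_{-2\vartheta}(x)-J_{2\vartheta}(x)\gg x^{-2\vartheta}-x^{2\vartheta}
\gg\vartheta x^{-2\vartheta},
\]
and (ii) follows.

The test function in (iii) is taken from \cite{BHM}. By \cite[6.574.2]{GR},
\[
\int_0^\infty J_{2s}(x)J_5(x)\frac{dx}{x^4}
=\frac{3\sin\pi s}{8\pi}\prod_{j=1}^4\frac1{j^2-s^2}.
\]
So $\check\phi(f)\ll k^{-8}$ in the holomorphic case, and otherwise
$\check\phi(f)=\frac38\prod_{j=1}^4(t^2+j^2)^{-1}$.
\end{proof}

\section{Fourier coefficients at squares}

In this section $w$ is a bump, $L\ge1$, $\tau$ is real, $d$ is a positive integer,
and
\[
\mathcal P_f(\tau)=\sum_lw_\tau(l/L)\,a_f(l^2).
\]
For a function $\phi$ we write
\[
\Sigma(c;\phi)=\frac1c\sum_{l_1,l_2}w_{-\tau}\left(\frac{l_1}L\right)
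w_\tau\left(\frac{l_2}L\right)S(l_1^2,l_2^2;c)\,
\phi\left(\frac{4\pi l_1l_2}c\right).
\]

\begin{lem}\label{lem:bilinear}
Let $\phi(x)=e^{i\alpha x/2}$ with $-2\le\alpha\le2$. For $C\ge1$,
\[
\sum_{c\sim C,\ d\mid c}|\Sigma(c;\phi)|\ll
(1+|\tau|)^B\frac{(C+L^2)^{1+\epsilon}}{\sqrt d}.
\]
\end{lem}

\begin{proof}
Put $Z=(CL)^\epsilon(1+|\tau|)$, and let $\lesssim$ denote an inequality up to a
factor $O(Z^{B})$. Write $c=c_1c_2$, where $c_2$ is the product of the prime powers
$p^j\|c$ with $j\ge2$ or $p\mid2d$. Then $c_1$ is odd, square-free and prime to
$c_2$. Every $c_2$ is the product of $d$, a divisor of $(2d)^\infty$ and a powerful
number, so that $\sum_{c_2\le2C}c_2^{-1/2}\lesssim d^{-1/2}$. It is therefore enough
to prove, for fixed $c_2$, that
\begin{equation}\label{fixed c2}
\Xi:=\sum_{c_1}|\Sigma(c_1c_2;\phi)|\lesssim(C+L^2)c_2^{-1/2}.
\end{equation}
Applying \eqref{poisson} to the sum over $l_1$, we get
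\begin{equation}\label{after poisson}
\Sigma(c;\phi)=\frac Lc\sum_{l,m}w_\tau\left(\frac lL\right)
\widehat{w_{-\tau}}\left(\frac{L(m-\alpha l)}c\right)\nu_c(m^2-4l^2).
\end{equation}
The terms with $|m-\alpha l|>ZC/L$ are negligible. We estimate the rest in two ways.

Any divisor of $m^2-4l^2$ has the form $g_1g_2$ with $g_1\mid m-2l$ and
$g_2\mid m+2l$. Hence, for an interval $I$,
\[
\sum_{m\in I}(c_2,m^2-4l^2)^{1/2}\le\sum_{g_1g_2\mid c_2}\sqrt{g_1g_2}
\left(\frac{|I|}{\max(g_1,g_2)}+1\right)\lesssim|I|+\sqrt{c_2}.
\]
There are $O(C/c_2)$ values of $c_1$, and $|\nu_c|\le|\nu_{c_2}|$. By
\eqref{nu bound},
\begin{equation}\label{first}
\Xi\lesssim\frac C{c_2}\cdot\frac LC\cdot L\left(\frac CL+\sqrt{c_2}\right)
=\frac{LC}{c_2}+\frac{L^2}{\sqrt{c_2}}.
\end{equation}

For the second estimate we use the variables $a=m-2l$ and $b=m+2l$, which are
subject to $a\equiv b\Mod4$. The terms with $ab=0$ contribute
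$\lesssim L^2/\sqrt{c_2}$ to $\Xi$. Up to a negligible error, the others may be
restricted to a box $0<|a|,|b|\ll ZP$, where $P=L+C/L$. We have
\[
\nu_c(ab)=\left(\frac a{c_1}\right)\left(\frac b{c_1}\right)\nu_{c_2}(ab).
\]
The squares of units act on $\Z/4c_2\Z$ with $O(c_2^\epsilon)$ orbits. Fix the
orbits of $a$ and $b$. This determines $a$ and $b$ modulo $4$, the numbers
$g_1=(a,c_2)$ and $g_2=(b,c_2)$, and the value
$\nu_{c_2}(ab)\lesssim\sqrt{g_1g_2}$. In \eqref{after poisson} we substitute
\[
w_\tau\left(\frac lL\right)=\int\widehat{w_\tau}(\xi)e\left(\frac{\xi l}L\right)d\xi,
\qquad
\frac Lc\,\widehat{w_{-\tau}}\left(\frac{Ly}c\right)
=\int w_{-\tau}\left(\frac{c\eta}L\right)e(-\eta y)d\eta.
\]
Here $\int|\widehat{w_\tau}|\lesssim1$, and $\eta$ is confined to an interval of
length $O(L/C)$. Since $l$ and $y=m-\alpha l$ are linear forms in $a$ and $b$, for
fixed $\xi,\eta$ the double sum is a product of two character sums modulo $c_1$.
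Their coefficients are bounded, independent of $c_1$, and supported on multiples of
$g_1$ and $g_2$ respectively. Cauchy's inequality and \eqref{HB1} give
\begin{equation}\label{second}
\Xi\lesssim\frac LC\left(\frac C{c_2}+P\right)P+\frac{L^2}{\sqrt{c_2}}
\ll\frac{(C+L^2)^2}{LC}+\frac{C+L^2}{\sqrt{c_2}}.
\end{equation}
The geometric mean of $LC/c_2$ and $(C+L^2)^2/(LC)$ is $(C+L^2)c_2^{-1/2}$. Thus
\eqref{first} and \eqref{second} imply \eqref{fixed c2}.
\end{proof}

\begin{lem}\label{lem:regular}
For $U>0$,
\[
\sum_{u\le U}\int_{(du)}\langle f\rangle^{-8}|\mathcal P_f(\tau)|^2df
\ll(1+|\tau|)^B\left(UL+\frac{L^{2+\epsilon}}{\sqrt d}\right).
\]
\end{lem}

\begin{proof}
We first show that, uniformly in integers $n\ge1$,
\begin{equation}\label{Jn}
\sum_{u\ge1}\ \sum_{c\equiv0\Mod{du}}|\Sigma(c;J_n)|\ll
(1+|\tau|)^BL^{2+\epsilon}d^{-1/2}.
\end{equation}
Each $c$ occurs $O(c^\epsilon)$ times. Recall that
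\[
J_n(x)=\frac1{2\pi}\int_0^{2\pi}e^{ix\sin y-iny}dy,\qquad
J_n(x)=\frac x{2n}\left(J_{n-1}(x)+J_{n+1}(x)\right).
\]
For $c\le L^2$ we use the first formula and Lemma \ref{lem:bilinear}. For $c\sim C$
with $L^2\le C\le L^{20}$ we apply the second formula beforehand. It replaces $w(y)$
by $yw(y)$ and produces a factor $O(L^2/C)$, so Lemma \ref{lem:bilinear} again
suffices. For $c>L^{20}$, Weil's bound and $|J_n(x)|\le x$ give
$\Sigma(c;J_n)\ll L^5c^{-3/2+\epsilon}\le c^{-5/4+\epsilon}$, and these terms
contribute $O(1/d)$. This proves \eqref{Jn}.

By \eqref{pet} and \eqref{Jn}, the sum of $|\mathcal P_f(\tau)|^2$ over $u\le U$ and
the forms of weight $k$ is at most $O(k)$ times the asserted bound. This settles the
holomorphic forms. For the others we apply \eqref{kuz} with the function of
Lemma \ref{lem:bessel}(iii). It is a linear combination of $J_2,J_4,J_6,J_8$, so
\eqref{Jn} bounds the Kloosterman side, and the holomorphic terms have just been
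estimated.
\end{proof}

\begin{lem}\label{lem:sieve}
For $U,Y\ge1$,
\[
\sum_{u\le U}\int_{(du)}\frac{Y^{4\vartheta_f}}{\langle f\rangle^{8}}
|\mathcal P_f(\tau)|^2df
\ll(1+|\tau|)^B(dULY)^\epsilon\left(UL+\frac{YL^2}{\sqrt d}\right).
\]
\end{lem}

\begin{proof}
Fix $B$ as in Lemma \ref{lem:regular}. By that lemma, only the exceptional forms
need attention. Put $U_0=L/\sqrt d$, and for $U\ge V\ge U_0$ define
\[
E(U,V)=\sup_\tau\,(1+|\tau|)^{-B}\sum_{u\le U}\int_{(du),\ \vartheta_f>0}
(V/U_0)^{4\vartheta_f}|\mathcal P_f(\tau)|^2df.
\]
It suffices to prove that
\begin{equation}\label{EUU}
E(U,U)\ll UL(dUL)^\epsilon\quad\text{for }U\ge\max(1,U_0),
\end{equation}
and to use this with $\max(U,YU_0)$ in place of $U$. Since $\vartheta_f\le1/4$,
Lemma \ref{lem:regular} gives
\begin{equation}\label{E trivial}
E(U,V)\ll(V/U_0)\,UL^{1+\epsilon}.
\end{equation}

We claim that, for $U\ge1$ and $U_0\le V\le U$,
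\begin{equation}\label{switch}
E(U,V)\ll\left(E(V,V)+UL^{1+\epsilon}\right)\log^2(2dUL).
\end{equation}
Write $Y=V/U_0$. By \eqref{E trivial} we may assume that $Y$ is large. The levels
with $u\le V$ contribute at most $E(V,V)$. We cover the others by $O(\log2U)$ ranges
$u\sim U'$ with $V\le U'\le U$. Let $\psi\ge0$ be a bump supported in $[1/2,4]$ and
equal to $1$ on $[1,2]$. Put $\phi(x)=\psi(Y^2x/K)$, where the constant $K=K(w)$ is
so large that $\Sigma(c;\phi)=0$ unless $c\le L^2Y^2/2=dV^2/2$. By \eqref{kuz},
Lemma \ref{lem:bessel}(i),(ii) and Lemma \ref{lem:regular},
\[
\sum_{u\sim U'}\int_{(du),\ \vartheta_f>0}Y^{4\vartheta_f}|\mathcal P_f(\tau)|^2df
\ll|\mathcal T|+(1+|\tau|)^BUL^{1+\epsilon}\log Y,
\]
where
\[
\mathcal T=\sum_{u,v\ge1}\psi(u/U')\,\Sigma(duv;\phi).
\]
Non-zero terms have $u\ge V/2$, so we may impose the condition $v\le V$. Having done
so, we apply Mellin inversion to $\psi(u/U')$ on the line $s=i\xi$. With
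$x=4\pi l_1l_2/(duv)$ we have
\[
u^{-i\xi}=(dv/4\pi)^{i\xi}(l_1l_2)^{-i\xi}x^{i\xi}.
\]
Now we sum over $u$ by \eqref{kuz}, at level $dv$ and with the test function
$\phi(x)x^{i\xi}$. Lemma \ref{lem:bessel}(i) gives
\begin{multline*}
\mathcal T\ll\log Y\int_{-\infty}^\infty|\tilde\psi(i\xi)|(1+|\xi|)^8\\
\times\sum_{v\le V}\int_{(dv)}\frac{Y^{4\vartheta_f}}{\langle f\rangle^8}
|\mathcal P_f(\tau+\xi)\mathcal P_f(\tau-\xi)|\,df\,d\xi.
\end{multline*}
By Cauchy's inequality, Lemma \ref{lem:regular} and the rapid decay of $\tilde\psi$,
this is $\ll(1+|\tau|)^B(E(V,V)+VL^{1+\epsilon})\log Y$. Hence \eqref{switch} holds.

To prove \eqref{EUU}, put $Z=(2dUL)^\epsilon$ and $G(V)=E(V,V)/V$. If
$\max(1,ZU_0)\le V\le U$, then $E(V,V)\le ZE(V,V/Z)$, and \eqref{switch} yields
\[
G(V)\ll\left(G(V/Z)+ZL^{1+\epsilon}\right)\log^2(2dUL).
\]
Start from $V=U$. After at most $1+1/\epsilon$ steps we reach either $V<1$, where
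$G(V)=0$, or $U_0\le V<ZU_0$, where $G(V)\ll ZL^{1+\epsilon}$ by \eqref{E trivial}.
This gives \eqref{EUU}.
\end{proof}

\section{Character sums of discriminant $m^2-4$}

Fix an even Schwartz function $F\ge0$ such that $F\ge1$ on $[-1,1]$ and $\hat F$ is
supported in $[-1,1]$. Let $M\ge2$. By \eqref{fourier} and Poisson summation in $m$,
\begin{equation}\label{mean of nu}
\sum_{m\in\Z}F\left(\frac mM\right)\nu_c(m^2-4)=M\hat F(0)\frac{\mu(c)}c+2MR(c),
\end{equation}
where
\[
R(c)=\sum_{l\ge1}\frac{S(l^2,1;c)}c\hat F\left(\frac{lM}c\right).
\]

\begin{lem}\label{lem:R}
Let $w$ be a bump, $d\ge1$ an integer, $U_1,U_2>0$, and suppose that
$C=dU_1U_2\le M^2$. Then
\[
\sum_{u_1,u_2}w_\tau\left(\frac{u_1}{U_1}\right)w_{-\tau}\left(\frac{u_2}{U_2}\right)
R(du_1u_2)\ll(1+|\tau|)^BM^\epsilon\left(\frac{U_1U_2C}M\right)^{1/2}.
\]
\end{lem}

\begin{proof}
By symmetry we may take $U_1\le U_2$. We may also assume that $U_1$ is bounded
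below, since otherwise the sum is empty. Split the sum over $l$ by a smooth dyadic
partition of unity into pieces with $l\asymp L$, where
$1\le L\ll C/M\le\sqrt C$.

On such a piece $x=4\pi l/(du_1u_2)$ has size $1/Y$, where $Y=C/L\gg M$. Let
$\phi(x)=\psi(Yx)\hat F(Mx/4\pi)$, with a bump $\psi$ such that $\psi(Yx)=1$ for all
the $x$ that occur. Then $x^j\phi^{(j)}(x)\ll1$. Apply Mellin inversion to
$w_{-\tau}(u_2/U_2)$, write $u_2=4\pi l/(du_1x)$, and sum over $u_2$ by \eqref{kuz}
at level $du_1$. By Lemma \ref{lem:bessel}(i), the piece is
\begin{multline*}
\ll M^\epsilon\int_{-\infty}^\infty|\tilde w(i\xi-i\tau)|(1+|\xi|)^8\\
\times\sum_{u_1\ll U_1}\int_{(du_1)}\frac{Y^{2\vartheta_f}}{\langle f\rangle^8}
|a_f(1)\mathcal P_f(-\xi)|\,df\,d\xi,
\end{multline*}
where $\mathcal P_f$ is formed with the bump of the partition. Factor $Y=Y_1Y_2$
with
\[
Y_1=\sqrt d\,U_1,\qquad Y_2=\sqrt d\,U_2/L.
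\]
Both factors are bounded below, because $L\ll\sqrt C\le\sqrt d\,U_2$. We use
Cauchy's inequality and apply Lemma \ref{lem:sieve} twice: to $a_f(1)$ (the case
$L=1$) with $Y_1$, and to $\mathcal P_f$ with $Y_2$. The sum over $u_1$ is then
\[
\ll(1+|\xi|)^BM^\epsilon\,U_1^{1/2}(U_1L+U_2L)^{1/2}.
\]
Since $L\ll C/M$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:squarefree}
Let $w$ be a bump, $M\ge2$, $Q\ge1/2$, and
\[
\mathcal S^\flat(m;Q,\tau)=\sum_q\mu^2(q)\nu_q(m^2-4)w_\tau(q/Q).
\]
Then
\[
\sum_{|m|\le M}|\mathcal S^\flat(m;Q,\tau)|^2\ll
(1+|\tau|)^B\left(MQ+M^{1/2}Q^2\right)(MQ)^\epsilon.
\]
\end{lem}

\begin{proof}
Suppose first that $Q\le M$. Given $m$, define a random completely multiplicative
function $\chi$ as follows. For $p\nmid m^2-4$ let $\chi(p)=\nu_p(m^2-4)$, and at
the other primes let the $\chi(p)$ be independent uniform signs. For square-free $q$
the expectation of $\chi(q)$ is $\nu_q(m^2-4)$, and $\chi^2=1$. The inequality
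$|\mathbb E\,\xi|^2\le\mathbb E|\xi|^2$ therefore gives
\[
|\mathcal S^\flat(m;Q,\tau)|^2\le\sum_{g,q_1,q_2}\mu^2(gq_1q_2)\,
w_\tau\left(\frac{gq_1}Q\right)w_{-\tau}\left(\frac{gq_2}Q\right)
\nu_{q_1q_2}(m^2-4).
\]
Multiply by $F(m/M)$, sum over all $m$, and use \eqref{mean of nu}. The first term
of \eqref{mean of nu} contributes $O(M)$ for each $g\ll Q$, and so $O(MQ)$ in total.

In the second term, for square-free $g$, we write
\[
\mu^2(gq_1q_2)=\sum_{d_1\mid q_1}\sum_{d_2\mid q_2}\sigma_g(d_1,d_2).
\]
The function $\sigma_g$ is multiplicative. Its local series
$\sum\sigma_g(p^i,p^j)x^iy^j$ is $(1-x)(1-y)$ if $p\mid g$, and otherwise it is
\[
(1+x+y)(1-x)(1-y)=1-x^2-xy-y^2+x^2y+xy^2.
\]
The last polynomial has no linear terms. Consequently, for $g\ll Q$,
\[
\sum_{d_1,d_2\ll Q}|\sigma_g(d_1,d_2)|(d_1d_2)^{-1/2}\ll M^\epsilon.
\]
Put $q_i=d_iu_i$ and apply Lemma \ref{lem:R} with $d=d_1d_2$, $U_i=Q/(gd_i)$ and
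$C=Q^2/g^2$. The second term contributes
\[
\ll(1+|\tau|)^BM^{1+\epsilon}\sum_{g,d_1,d_2\ll Q}
\frac{|\sigma_g(d_1,d_2)|\,Q^2}{g^2\sqrt{d_1d_2M}}
\ll(1+|\tau|)^BM^{1/2+\epsilon}Q^2.
\]

Now let $Q>M$. The terms $m=\pm2$ contribute $O(1)$. For the other $m$ the number
$m^2-4$ is not a square. Let $\chi_m$ be the primitive character of the field
$\mathbf Q(\sqrt{m^2-4})$. The series $\sum\mu^2(q)\nu_q(m^2-4)q^{-s}$ is
$L(s,\chi_m)$ times a function that is holomorphic and $O(M^\epsilon)$ for
$\Re s\ge1/2+\epsilon$. Each character arises from $O(\log M)$ values of $m$, since
$(m+\sqrt{m^2-4})/2$ is a unit. Mellin inversion on the line $\Re s=1/2+\epsilon$,
Cauchy's inequality and \eqref{HB2} bound the sum by
$(1+|\tau|)^BM^{3/2}Q(MQ)^\epsilon$. This is sufficient when $Q>M$.
\end{proof}

Let $\mathcal W$ be the set of smooth complex functions $W$ supported in $[1/2,2]$
with $|W^{(j)}|\le C_j$ for all $j$, where the $C_j$ are any fixed constants. Put
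\[
\mathcal S(m;Q)=\sup_{W\in\mathcal W}\Big|\sum_q\nu_q(m^2-4)W(q/Q)\Big|.
\]

\begin{lem}\label{lem:maximal}
For $M\ge2$ and $Q\ge1$,
\[
\sum_{|m|\le M}\mathcal S(m;Q)^2\ll\left(MQ+M^{1/2}Q^2\right)(MQ)^\epsilon.
\]
\end{lem}

\begin{proof}
By \eqref{nu average}, the terms $m=\pm2$ contribute $O(Q^{2+\epsilon})$. Let
$\Delta=m^2-4\ne0$. We have
\[
\sum_q\nu_q(\Delta)W\left(\frac qQ\right)=\sum_{r\text{ powerful}}\nu_r(\Delta)
\sum_q\mu^2(q)\nu_q(\Delta)W\left(\frac{qr}Q\right),
\]
because by \eqref{nu local} the terms with $(q,r)>1$ vanish. Only $r\le2Q$ with
$r\mid\Delta^\infty$ contribute. There are $O((MQ)^\epsilon)$ such $r$, and
$\nu_r(\Delta)\ll r^{1/2+\epsilon}$.

Let $w$ be a bump equal to $1$ on $[1/4,2]$. For $r\sim2^j$ we insert the redundant
factor $w(2^jq/Q)$ and apply Mellin inversion to $W$. This gives
\[
\mathcal S(m;Q)\ll(MQ)^\epsilon\sum_{1\le2^j\le2Q}2^{j/2}\int_{-\infty}^\infty
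\frac{|\mathcal S^\flat(m;2^{-j}Q,\tau)|}{(1+|\tau|)^{B+2}}d\tau.
\]
Minkowski's inequality and Lemma \ref{lem:squarefree} complete the proof.
\end{proof}

\section{Sums of Kloosterman sums}

Let $\omega\ge0$ be a non-zero bump supported in $[1/2,4]$. For a function $f$ of
$X$ we put
\[
\|f\|^2=\frac1A\int\omega(X/A)|f(X)|^2dX.
\]
Let $z=2\cosh\beta$ and $H=A^{1/2}/T$. For $A/2\le X\le4A$ we have
$|\sinh\beta|^2\asymp A$ and
\[
\Re z=(X^{1/2}+X^{-1/2})\cos\frac1{2T},\qquad
\Im z=(X^{1/2}-X^{-1/2})\sin\frac1{2T}\asymp H.
\]
Selberg's identity $S(n,n;q)=\sum_{k\mid(n,q)}kS(n^2/k^2,1;q/k)$ turns \eqref{K def}
into
\begin{equation}\label{K selberg}
\K=\sum_{l,q\ge1}\frac{g(l)}l\frac{S(l^2,1;q)}q\varphi\left(\frac{4\pi l}q\right),
\qquad g(y)=\frac yN\sum_{k\ge1}h(ky).
\end{equation}
The function $g$ vanishes for $y>2N$. It satisfies $y^jg^{(j)}(y)\ll1$, since the
sum defining it has $O(N/y)$ non-zero terms.

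Let $V$ be a smooth function equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Put
$v(y)=V(y)-V(2y)$ and $Q_0=A^{1/4-\epsilon}$. Denote by $\K_0$ and $\K_Q$ the sums
obtained by inserting $V(q/Q_0)$ and $v(q/Q)$ in \eqref{K selberg}. By Weil's bound,
the moduli $q>AN^2$ contribute $O(1)$. Hence
\begin{equation}\label{K split}
\K=\K_0+\sum_Q\K_Q+O(1),
\end{equation}
where $Q$ runs over the numbers $2^jQ_0\le2AN^2$ with $j\ge1$.

\begin{lem}\label{lem:large}
If $T\ge A^{1/2}$, then $\K\ll T^2(AN)^\epsilon$ for every $X\in[A/2,4A]$. If
$T\le A^{1/2}$, then
\[
\|\K-\K_0\|\ll A^{3/8}T(AN)^\epsilon.
\]
\end{lem}

\begin{proof}
For $q>0$ put
\[
I(q,m)=\int_0^\infty yg(qy)e((z-m)y)dy.
\]
We claim that
\begin{equation}\label{I bound}
q^j\frac{\partial^j}{\partial q^j}I(q,m)\ll_j|z-m|^{-2}.
\end{equation}
Differentiation replaces $g(y)$ by $y^jg^{(j)}(y)$, which obeys the same bounds, so
we may take $j=0$. Cut the integral smoothly at $y=1/|z-m|$. The part near the
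origin is trivially $O(|z-m|^{-2})$. In the other part we integrate by parts three
times. The third derivative of the amplitude is $O(y^{-2})$ and
$|e((z-m)y)|\le1$, so we obtain the same bound.

By \eqref{poisson}, the terms of \eqref{K selberg} with a given $q$ add up to
\begin{equation}\label{fixed q}
8\pi\sinh^2\beta\sum_{m\in\Z}\frac{\nu_q(m^2-4)}qI(q,m).
\end{equation}
If $H\le1$, then $\sum_m|z-m|^{-2}\ll H^{-2}$. Summing \eqref{fixed q} over
$q\le AN^2$ with the help of \eqref{nu average}, we get the first assertion.

Let $H\ge1$, so that $\sum_m|z-m|^{-2}\ll H^{-1}$. By \eqref{I bound}, the function
$y\mapsto|z-m|^2y^{-1}v(y)I(Qy,m)$ belongs to $\mathcal W$ for suitable constants
$C_j$. Thus \eqref{fixed q} and Cauchy's inequality give
\[
|\K_Q|^2\ll\frac{A^2}{HQ^2}\sum_m\frac{\mathcal S(m;Q)^2}{|z-m|^2}.
\]
Taking $\Re z$ as the variable of integration and using $H\le A^{1/2}$, we find
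\[
\frac1A\int_{A/2}^{4A}\frac{dX}{|z-m|^2}\ll\frac1{HA^{1/2}}
\left(1+\frac{m^2}A\right)^{-1}.
\]
Now apply Lemma \ref{lem:maximal} with $M=2^jA^{1/2}$, $j\ge0$. The result is
\[
\|\K_Q\|^2\ll\frac{A^{3/2}}{H^2}\left(\frac{A^{1/2}}Q+A^{1/4}\right)(AQ)^\epsilon
=T^2\left(\frac AQ+A^{3/4}\right)(AQ)^\epsilon.
\]
Since $Q\ge Q_0$, the second assertion follows from \eqref{K split}.
\end{proof}

Collecting the terms of \eqref{K def} with the same ratio $n/q$, we can write
$\K=\sum_{(l,q)=1}c(l,q)\varphi(4\pi l/q)$, where
\begin{equation}\label{c def}
c(l,q)=\frac1N\sum_{k\ge1}h(kl)\frac{S(kl,kl;kq)}{kq}
=\sum_{k\ge1}\frac{g(kl)}{kl}\frac{S(k^2l^2,1;kq)}{kq}.
\end{equation}
The next lemma shows that the mean square is given by the diagonal
\[
\mathcal D=\sum_{(l,q)=1}|c(l,q)|^2\,\|\varphi(4\pi l/q)\|^2.
\]
A diagonal of this kind appears in the heuristic treatment of the spectral form
factor by Bogomolny, Leyvraz and Schmit \cite{BLS}.

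\begin{lem}\label{lem:parseval}
For $T\le A^{1/2}$ we have
\[
\|\K\|=\mathcal D^{1/2}+O\left(A^{3/8}T(AN)^\epsilon\right).
\]
\end{lem}

\begin{proof}
We have $\K_0=\sum_{(l,q)=1}c_0(l,q)\varphi(4\pi l/q)$, where $c_0$ is the last sum
in \eqref{c def} with the extra factor $V(kq/Q_0)$. By Weil's bound,
\begin{equation}\label{c bounds}
|c|+|c_0|\ll l^{-1}q^{-1/2+\epsilon},\qquad
c-c_0\ll l^{-1}\max(q,Q_0)^{-1/2+\epsilon}.
\end{equation}
Also $\varphi(x)\ll Ax^2e^{-\kappa Hx}$ for an absolute $\kappa>0$, whence
\begin{equation}\label{l sum}
\sum_{l\ge1}l^{-2}\|\varphi(4\pi l/q)\|^2\ll
\frac{A^2}{H^3q}\min\left(1,\frac{q^2}{H^2}\right).
\end{equation}

Expand $\|\K_0\|^2$. Two distinct arguments $x_1,x_2$ of $\varphi$ satisfy
$|x_1-x_2|\gg Q_0^{-2}$. In the corresponding integral we use the variable
$b=\Re z\asymp A^{1/2}$. The phase is $(x_1-x_2)b/2$. The amplitude is a constant
multiple of
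\[
(x_1x_2)^2\,\omega(X/A)|\sinh\beta|^4e^{-(x_1+x_2)\Im z/2}\,\frac1A\frac{dX}{db},
\]
and its $j$-th derivative is
$\ll_j(x_1x_2)^2A^{(3-j)/2}e^{-\kappa H(x_1+x_2)/2}$. Each integration by parts
therefore gains a factor $Q_0^2A^{-1/2}=A^{-2\epsilon}$, and we obtain
\[
\|\K_0\|^2=\sum_{(l,q)=1}|c_0(l,q)|^2\|\varphi(4\pi l/q)\|^2+O(1).
\]
By \eqref{c bounds} and \eqref{l sum},
\[
\sum_{(l,q)=1}|c-c_0|^2\|\varphi(4\pi l/q)\|^2\ll\frac{A^{2+\epsilon}}{H^3Q_0}
\ll A^{1/4+\epsilon}T^3\le A^{3/4+\epsilon}T^2.
\]
The triangle inequality and Lemma \ref{lem:large} finish the proof.
\end{proof}

\begin{lem}\label{lem:diag}
For $T\le A^{1/2}$ we have $\mathcal D\ll T^4A^\epsilon$. If $A$ and $N$ are
sufficiently large, then also $\mathcal D\gg T^4A^{-\epsilon}$.
\end{lem}

\begin{proof}
From \eqref{c bounds} and \eqref{l sum} we get
$\mathcal D\ll A^2H^{-4+\epsilon}\le T^4A^\epsilon$.

For the lower bound we keep only $l=1$. Directly from the definition of the
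Kloosterman sum,
\[
S(k,k;kq)=kS(1,1;q)\sum_{r\mid k,\ (r,q)=1}\frac{\mu(r)}r.
\]
Since $\sum_{k\equiv0\Mod r}h(k)=N/r+O(1)$, it follows that
\[
c(1,q)=\frac{S(1,1;q)}q\bigg(\prod_{p\nmid q}(1-p^{-2})
+O\left(\frac{\log2N}N\right)\bigg).
\]
For $q\ge H$ we have $\|\varphi(4\pi/q)\|^2\gg A^2q^{-4}$. Hence, for large $N$ and
$Q=HA^\epsilon$,
\[
\mathcal D\gg\frac{A^2}{Q^5}\sum_{H\le q\le Q}\frac{S(1,1;q)^2}q.
\]
By a theorem of Fouvry and Michel \cite{FM},
$\sum_{q\le Q}|S(1,1;q)|q^{-1/2}\gg Q/\log Q$. By Weil's bound, the terms $q<H$
contribute only $O(H\log2H)$ to this sum. Cauchy's inequality now gives
$\mathcal D\gg A^2Q^{-4}\log^{-2}Q\gg T^4A^{-5\epsilon}$.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $T\ge A^{1/2}$, the bound \eqref{upper} is contained in Lemma \ref{lem:large}.
For $T\le A^{1/2}$ it follows from Lemmas \ref{lem:parseval} and \ref{lem:diag},
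with $\omega\ge1$ on $[1,2]$. The same two lemmas, with $\omega\le1$ supported in
$[1,2]$, give \eqref{lower}, because in that range
$A^{3/8}T(AN)^\epsilon\le T^2A^{-\delta/2}$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $S_1(T,X)=\sum_jt_jX^{it_j}e^{-t_j/T}$. It is shown in
\cite[Sections 1, 2 and 4]{BF}, by the method of \cite{IwPG} and the mean value
theorem of \cite{LS}, that for $X,T\gg1$ and $N>1$
\[
S_1(T,X)=\frac{\pi^2}{12}\K(N,X,T)+
O\left(\left(T^2+\frac{T^3}{N^{1/2}}+\frac{N^{1/2}}{X^{1/2}}\right)(NT)^\epsilon\right).
\]
With $N=\lceil T^2\rceil$, Theorem \ref{thm1} gives
\begin{equation}\label{S1}
\frac1A\int_{A/2}^{4A}|S_1(T,X)|^2dX\ll\left(T^4+A^{3/4}T^2\right)(AT)^\epsilon.
\end{equation}

We remove the smoothing by a variant of the argument in \cite{LS}. For
$T\le T'\le2T$, let $f(t)=t^{-1}e^{t/T}$ on $(T,T']$ and $f(t)=0$ elsewhere. Let
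$\psi$ be a Schwartz function with $\hat\psi(0)=1$ and $\hat\psi$ supported in
$[-1/10,1/10]$. Then $\hat f(\xi)\ll(1+T|\xi|)^{-1}$ and
\[
(f*\psi-f)(t)\ll\frac1{T^2}+\frac1{T(1+|t-T|)^2}+\frac1{T(1+|t-T'|)^2}.
\]
By Weyl's law, $O(t^{1+\epsilon})$ of the $t_j$ lie in $[t,t+1]$ when $t\ge1$.
Therefore
\[
S(T',X)-S(T,X)=\int\hat f(\xi)\hat\psi(\xi)S_1(T,Xe^{2\pi\xi})d\xi+O(T^{1+\epsilon}).
\]
The bound for $\hat f$ does not depend on $T'$. So Minkowski's inequality and
\eqref{S1} give
\[
\frac1A\int_A^{2A}\max_{T\le T'\le2T}|S(T',X)-S(T,X)|^2dX
\ll\left(T^2+A^{3/4}\right)(AT)^\epsilon.
\]
Summing over dyadic ranges, we obtain \eqref{S bound}.

By \eqref{S bound}, for $T\ge A^{3/8}$ the set of $X\in[A,2A]$ with
$\max_{T'\le T}|S(T',X)|>T^{1+\epsilon}$ has logarithmic measure $O(T^{-\epsilon})$.
The sum of these quantities over all powers of two $A$ and $T\ge A^{3/8}$ converges.
This proves the last assertion.
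\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply \eqref{explicit} at $X$ and at $X+\eta X$, with the sum cut at
$T_1=A^{1/2}\log^{-2}A$. The error terms are $O(A^{1/2+\epsilon})$. Put
$T_0=\min(1/\eta,T_1)$. The terms with $t_j\le T_0$ contribute
\[
2\Re\int_1^{1+\eta}(Xy)^{1/2}S(T_0,Xy)\frac{dy}y.
\]
By partial summation, those with $T_0<t_j\le T_1$ contribute at each of the two
points $X'\in\{X,X+\eta X\}$ an amount
\[
\ll A^{1/2}\left(\frac{|S(T_0,X')|}{T_0}+\frac{|S(T_1,X')|}{T_1}
+\int_{T_0}^{T_1}|S(t,X')|\frac{dt}{t^2}\right).
\]
This second range is empty unless $T_0=1/\eta$. By \eqref{S bound} and Minkowski's
inequality, both contributions have root mean square
$O(A^{1/2+\epsilon}(1+\eta A^{3/8}))$ over $A\le X\le2A$.
\end{proof}

\end{document}
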